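# A Sharp Mass Threshold for Chimera States in Two Populations of Pendulum-Like Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that two coupled populations of pendulum-like elements, with mass $m$ and damping $\epsilon$, support chimera states when $m$ is small, and lose them below a threshold $\epsilon(m)$. Later computations found these states weakly unstable when the elements are identical. We derive a threshold and prove that it is sharp, in the continuum limit and for a narrow Lorentzian distribution of frequencies, of width $\gamma$, whose tails are cut off. As $m/\epsilon^2$ and $\gamma$ tend to zero, the stationary chimera is nonlinearly asymptotically stable if $m/(\epsilon^2\gamma)$ stays below an explicit constant $M_c$, and nonlinearly unstable if it stays above. For identical elements, an arbitrarily small mass destabilizes every nondegenerate stationary chimera of the massless model, at a rate that we find in closed form. The proofs treat each element as a single pendulum driven by the mean fields.

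## 1 Introduction

In a chimera state, one part of a symmetric network of oscillators is synchronized and the rest is not. Kuramoto and Battogtokh found such states on a ring [1]. Abrams, Mirollo, Strogatz and Wiley [2] then solved a model of two populations by the Ott–Antonsen ansatz [3]. For identical oscillators their chimera is at best neutrally stable, because the dynamics has many constants of motion [4–6]. Laing showed that it survives a small spread of natural frequencies [7].

Chimeras also occur in mechanical systems, such as coupled metronomes [8], where inertia matters and the ansatz fails. Bountis, Kanas, Hizanidis and Bezerianos [9] added a mass $m$ and a damping $\epsilon$ to the two-population model, with Lorentzian frequencies. In simulations they saw chimeras for small $m$, down to a threshold $\epsilon(m)$ that looked linear in $m$. They left both this dependence and the mechanism of breakdown open.

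For identical elements, Olmi [10] observed that the stationary chimera is lost even at very small mass. Belykh, Brister and Belykh [11] analysed the coexistence of cluster patterns under inertia. Closest to our work is Laing [12], who computed the spectrum of the discretized continuum equations at the parameters of [9] and [10], and found a weak instability at all the small masses examined. In [13] he asked whether heterogeneity removes it, and studied uniformly distributed frequencies numerically. We know of no earlier proof of stability or instability for these inertial chimeras, and of no formula for the growth rate or the threshold.

In this paper we supply both. Inertia amplifies the higher harmonics of the incoherent population at a rate proportional to $m$, while the spread of frequencies damps them at a rate proportional to $\gamma$. Our first result is that the balance of these effects gives a sharp threshold for nonlinear stability,
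$$\epsilon(m)\sim\sqrt{m/(M_c\gamma)},$$
with $M_c$ explicit. Our second result proves the instability seen in [10, 12], for all couplings and phase lags at which the massless model has a nondegenerate chimera.

We construct the chimera by self-consistency, as in [14]. The passage to a Volterra equation, and the use of integral norms in the variable dual to the frequency, come from work on Landau damping in the Kuramoto model [15–17]. For the incoherent state with inertia, see [18].

## 2 Two Populations of Elements with Mass and Damping

An element of population $j=1,2$ with natural frequency $\omega$ obeys
$$m\ddot\theta+\epsilon\dot\theta=\omega+\operatorname{Im}(H_je^{-i\theta}),\tag{1}$$
$$H_1=e^{-i\alpha}(\mu Z_1+\nu Z_2),\qquad H_2=e^{-i\alpha}(\mu Z_2+\nu Z_1).$$
Here $Z_j$ is the average of $e^{i\theta}$ over population $j$, and $\mu,\nu>0$, $0<\alpha<\pi/2$. This is the model of [9] without gravity. We take the continuum limit, in which the averages are over a probability space of labels. Then (1) is a globally Lipschitz differential equation in $L^\infty$, so solutions exist for all time and are unique.

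The frequencies have density
$$g_\gamma(\omega)=c_\gamma\,\chi(\omega)\,\frac{\gamma}{\pi(\gamma^2+\omega^2)},\qquad g_0=\delta_0 .$$
The cutoff $\chi$ is smooth and even, takes values in $[0,1]$, equals $1$ near $0$, and is supported inside $I=[-\omega_0,\omega_0]$. It does not depend on $\gamma$, so the normalizing constant is $c_\gamma=1+O(\gamma)$.

Measuring time in units of $\epsilon$ replaces $(m,\epsilon)$ by $(m/\epsilon^2,1)$ and changes nothing else. Except in the theorems and in Section 5, we therefore set $\epsilon=1$.

### 2.1 Chimera states for $m=0$

We first put the chimeras of [2] in a convenient form. Let $m=\gamma=0$ and move with the synchronized population 2, so that $(Z_1,Z_2)=(a,1)$. Population 1 obeys $\dot\varphi=w_0+\operatorname{Im}(He^{-i\varphi})$, where
$$H=e^{-i\alpha}(\mu a+\nu),\qquad w_0=\mu\sin\alpha-\nu\operatorname{Im}(e^{-i\alpha}a).$$
The time average of $e^{i\varphi}$ equals $a$ when
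$$2iw_0a+H-\bar Ha^2=0.\tag{2}$$
We call a solution with $0<|a|<1$ a *classical chimera*, and write $\rho=|a|^2$ and $D=1-\rho$.

Multiplying (2) by $\bar a$ gives $H=-i\Gamma a$ and $w_0=\Gamma(1+\rho)/2$ with $\Gamma$ real. Here $\Gamma\ne0$, since $H=0$ would give $w_0=\mu D\sin\alpha\neq0$. Put $\kappa=\mu a/(\mu a+\nu)$ and $x=\operatorname{Re}\kappa$. Then
$$\kappa=i\mu e^{-i\alpha}/\Gamma,\qquad \nu e^{-i\alpha}a=i\Gamma\rho\,(e^{-2i\alpha}+\kappa).\tag{3}$$
Comparing the two expressions for $w_0$, we obtain
$$x=\frac12+\frac{2\rho\cos^2\alpha}{D},\qquad \kappa=x(1+i\cot\alpha),\qquad \Gamma=\frac{\mu\sin\alpha}{x},\qquad \frac{\nu^2}{\mu^2}=\rho\Big|1-\frac1\kappa\Big|^2.\tag{4}$$
Conversely, each root $\rho\in(0,1)$ of the last equation gives a classical chimera.

The incoherent elements move according to
$$e^{i\varphi}=\frac{e^{i\psi}+a}{1+\bar ae^{i\psi}},\qquad\dot\psi=\Omega_0:=\frac{\Gamma D}{2}.\tag{5}$$
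The synchronized ones sit at an equilibrium with restoring constant
$$d_0=\operatorname{Re}H_2=\mu D\cos\alpha+\rho\Gamma\sin2\alpha>0 .$$
Thus $|H_1|<w_0<|H_2|$. We fix any $\omega_0<\min(w_0-|H_1|,\,|H_2|-w_0)$, so that all of population 1 drifts and all of population 2 locks.

Define
$$J=\tfrac12(4x-1-3\rho)\cot\alpha,\qquad T=(1+\rho)\big(2x-\tfrac12-|\kappa|^2\big),$$
$$R=(4+2\rho)x-(1+\rho)-(1+3\rho)|\kappa|^2 .$$
As we shall see, the two eigenvalues of the reduced system of [2] are the roots of
$$q(\lambda)=\lambda^2-\frac{2\Omega_0J}{D}\lambda+\Omega_0^2\Big(1-\frac RD\Big).$$
The classical chimera is therefore *nondegenerate* if $R\ne D$, and it is stable in that reduced system if
$$J<0,\qquad R<D.\tag{6}$$

For $k\ge2$ let $\Delta_k=D(k^2-1)+R-2ikJ$. When $\Delta_k\neq0$, let
$$\beta_k=\frac{D^2(k^2-1)\bar\kappa+D(k-1)(T-iJ)+R-2iJ}{\Delta_k},\qquad \sigma_k=k\,\Omega_0^2\,\rho^{k-1}\beta_k.\tag{7}$$
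As $k\to\infty$ we have $\operatorname{Re}\beta_k\to Dx>0$. Under (6) no $\Delta_k$ vanishes, and so
$$M_c=\frac{1+\rho}{D\,\Omega_0^2\,\max_{k\ge2}\rho^{k-1}\operatorname{Re}\beta_k}\tag{8}$$
is positive and finite.

### 2.2 Chimera states for $m>0$ and the threshold

A *stationary chimera* of (1) is a solution of the following form in a uniformly rotating frame. Each element of population 2 rests at a stable equilibrium. The elements of population 1 with frequency $\omega$ follow one rotating periodic orbit $\Phi(\psi+\Omega(\omega)t;\omega)$, with $\psi$ uniformly distributed on the circle $\mathbb T$. In our case $\Omega'(\omega)>0$ on $I$.

To measure perturbations, let $\mathcal A$ consist of the functions
$$u(\psi,\omega)=\int e^{i(l\psi+\tau\Omega(\omega))}\,d\mathfrak m(l,\tau)\qquad\text{on }\mathbb T\times I,$$
where $\mathfrak m$ is a finite complex measure on $\mathbb Z\times\mathbb R$. Let $\|u\|$ be the infimum of the total variations of such measures. This is a Banach algebra, being a quotient of the measure algebra. It contains all $C^2$ functions, with $\|u\|\le C\|u\|_{C^2}$, by the Cauchy–Schwarz inequality applied to the Fourier transform of an extension.

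A *perturbation of size $\delta$* changes the initial phases and velocities by at most $\delta$. The norm is that of $\mathcal A$ for population 1 and the supremum norm for population 2. The perturbation may also depend on a further independent random label, since all estimates will be uniform in it. In particular, it need not keep the elements on a curve.

Let $Q=Z_1\bar Z_2$, which does not depend on the frame, and let $Q^*$ be its stationary value.

- The chimera is *asymptotically stable* if, for all small $\delta$, every perturbation of size $\delta$ satisfies $\sup_t|Q-Q^*|+\int_0^\infty|Q-Q^*|\,dt\le C\delta$, and the distributions of $(\theta,\dot\theta,\omega)$ in the rotating frame converge weakly to those of the chimera, up to a common phase shift.
- It is *unstable* if there is $\eta_0>0$ such that some arbitrarily small perturbations reach $|Q-Q^*|\ge\eta_0$.

**Theorem 1.** *Let a classical chimera satisfy (6), and let $0<M_-<M_c<M_+$. For all sufficiently small $m/\epsilon^2>0$ and $\gamma\ge0$, equation (1) has a stationary chimera whose order parameters tend to $(a,1)$ as $(m/\epsilon^2,\gamma)\to0$. This chimera is*

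*(i) asymptotically stable if $m/\epsilon^2\le M_-\gamma$;*

*(ii) unstable if $m/\epsilon^2\ge M_+\gamma$.*

**Theorem 2.** *Let $\gamma=0$. Every nondegenerate classical chimera continues to a stationary chimera for small $m/\epsilon^2>0$, and this chimera is unstable. For each fixed $k\ge2$ with $\Delta_k\ne0$ and $\operatorname{Re}\sigma_k>0$, and so for each sufficiently large $k$, it has a linear mode with growth rate*
$$\frac{m}{\epsilon^3}\big(\operatorname{Re}\sigma_k+o(1)\big).$$

The formulas simplify near $\alpha=\pi/2$. Let $1/\sqrt3<\nu/\mu<1$. At $\alpha=\pi/2$, (4) gives $\kappa=1/2$ and the simple root $\rho=\nu^2/\mu^2$, with $R=3D/4$. This root continues to $\alpha$ slightly below $\pi/2$, where it satisfies (6). As $\alpha\to\pi/2$,
$$\Omega_0\to\mu D,\qquad \beta_k\to\frac{D(k-1)+1}{2k-1}$$
uniformly in $k$. The limit decreases with $k$, so the second harmonic sets the threshold, and
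$$M_c\to\frac{3(1+\rho)}{\mu^2\rho\,(2-\rho)(1-\rho)^3},\qquad\rho=\frac{\nu^2}{\mu^2}.$$

## 3 Reducing the Network to Driven Pendulum Equations

### 3.1 The stationary state

We remove the rotational symmetry by using a moving frame. Put $\varphi=\theta-\Theta(t)$, and from now on compute $Z=(Z_1,Z_2)\in\mathbb R^4$ from $\varphi$. Let $\Theta$ solve
$$m\ddot\Theta+\dot\Theta=-w(Z),\qquad w(Z)=-\operatorname{Im}(H_2\bar Z_2)-\operatorname{Im}Z_2 .$$
Then (1) becomes the closed system
$$m\ddot\varphi+\dot\varphi=\omega+f_j(\varphi,Z),\qquad f_j=w(Z)+\operatorname{Im}(H_je^{-i\varphi}).\tag{9}$$
Note that $w(a,1)=w_0$.

Freeze $Z$ near $(a,1)$ and let $\omega\in I$. In population 2, (9) has an equilibrium $\varphi_\omega$ with $d_\omega=-\partial_\varphi f_2>0$. In population 1 the force $F=\omega+f_1$ is positive.

Fenichel's theorem [19] says that a compact normally attracting critical manifold persists for small $m$, and is $C^r$ jointly in $m$ and the parameters for any fixed $r$. Applied to $\dot\varphi=v$, $m\dot v=F-v$, it gives an invariant circle
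$$\dot\varphi=V(\varphi)=F-mFF_\varphi+O(m^2)>0.\tag{10}$$
This circle is a periodic orbit $\Phi(\psi+\Omega t)$. The functions $\Phi$ and $\Omega$ are $C^r$ in all variables up to $m=0$, and we take $r$ as large as needed. At $m=0$ we have $\Omega^2=(w+\omega)^2-|H_1|^2$. Hence $\Omega'(\omega)$ is bounded below by a positive constant, and $\Omega'(0)\to(1+\rho)/D$ as $m\to0$ and $Z\to(a,1)$.

The Floquet exponents of the orbit are $0$ and $-1/m$. For fixed $m>0$ it is thus a hyperbolic orbit of an analytic system, and is analytic in $(\psi,\omega)$.

Let $S(Z)$ be the pair of averages of $e^{i\Phi}$ and $e^{i\varphi_\omega}$. Fixed points of $S$ are stationary chimeras. As $(m,\gamma)\to0$, $S$ converges in $C^1$ to a map $S_0$ that fixes $(a,1)$. We show in Section 3.4 that $1-S_0'(a,1)$ is invertible when $R\neq D$. The implicit function theorem then gives a fixed point $Z^*\to(a,1)$, which proves the existence statements. From here on, all coefficients are evaluated at $Z^*$.

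### 3.2 The response of a single pendulum

Write $\psi_t=\psi+\Omega t$, and let primes on $\Phi$ and $z$ denote derivatives in $\psi$. Define
$$z(\psi)=\Phi'(\psi)\int_0^\infty\frac{e^{-s}\,ds}{\Phi'(\psi+m\Omega s)^2}.\tag{11}$$
By reduction of order, the variational equation along the orbit has the solutions $\Phi'(\psi_t)$ and $e^{-t/m}z(\psi_t)$. Integration by parts in (11) gives $z\Phi'+m\Omega(z\Phi''-z'\Phi')=1$. The linear response of $\varphi$ to an extra force $p$ is therefore
$$\int^t\Big[\Phi'(\psi_t)z(\psi_s)-e^{-(t-s)/m}z(\psi_t)\Phi'(\psi_s)\Big]p(s)\,ds.\tag{12}$$

Let $\zeta=Z-Z^*$, so that $p=\nabla_Zf_1\cdot\zeta$ to first order. Put $\mathbf e(\varphi)=(\cos\varphi,\sin\varphi,0,0)^{\mathsf T}$. Let $u_k(\omega)$ be the $(-k)$-th Fourier coefficient of $\partial_\psi\mathbf e(\Phi)$, and let $v_k(\omega)$ be the $k$-th Fourier coefficient of $z\,\nabla_Zf_1(\Phi)$. Averaging (12), we find that the linear response of the order parameters is a convolution $K*\zeta$, where
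$$K(t)=\sum_{k\ne0}\int u_kv_k^{\mathsf T}e^{-ik\Omega t}g_\gamma\,d\omega+K_f(t)+K_2(t).\tag{13}$$
The term $K_f$ comes from the second part of (12), and $|K_f|\le Ce^{-t/m}$. The term $K_2$ comes from population 2. It decays exponentially and has Laplace transform
$$\hat K_2(\lambda)=\int\frac{(0,0,-\sin\varphi_\omega,\cos\varphi_\omega)^{\mathsf T}\,(\nabla_Zf_2)^{\mathsf T}}{m\lambda^2+\lambda+d_\omega}\,g_\gamma\,d\omega .$$

The kernel $K$ is bounded. For $\gamma>0$ it is also integrable, by (23) below. The linear modes $e^{\lambda t}$ of the order parameters correspond to the zeros of
$$E(\lambda)=\det\big(1-\hat K(\lambda)\big).$$

At $m=0$ we have $z=1/\Phi'$, and the orbit has the form (5) for every $\omega$ and $Z$, with a suitable $a$ and origin of $\psi$. Then $z$ and $ze^{\pm i\Phi}$ are trigonometric polynomials of degree one, so $v_k=0$ for $|k|\ge2$. By smoothness,
$$\|u_k\|_{C^4(I)}\le Ck^{-2},\qquad\|v_{\pm1}\|_{C^4(I)}\le C,\qquad\|v_k\|_{C^4(I)}\le Cm\quad(|k|\ge2).\tag{14}$$

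### 3.3 Averaging over the frequencies

The Ott–Antonsen rule evaluates a Lorentzian average at a complex frequency. We need a version of it that uses only smoothness. For $h\in C^4(I)$, take the usual almost analytic extension
$$\tilde h(\omega+iy)=\sum_{n=0}^3h^{(n)}(\omega)\frac{(iy)^n}{n!},\qquad|\bar\partial\tilde h|\le\|h\|_{C^4}|y|^3 .$$
For $k>0$ set
$$U_k=c_\gamma\tilde u_k(-i\gamma),\qquad V_k=\tilde v_k(-i\gamma),\qquad\lambda_k=-ik\tilde\Omega(-i\gamma),$$
and define these for $k<0$ by complex conjugation. As $(m,\gamma)\to0$, we have $\lambda_k\to-ik\Omega_0$ and, uniformly in $k$,
$$\operatorname{Re}\lambda_k=-|k|\gamma\Big(\frac{1+\rho}D+o(1)\Big).\tag{15}$$

**Lemma 3.** *Let $\hat K_2^0$ be $\hat K_2$ at $m=\gamma=0$. As $(m,\gamma)\to0$,*
$$\hat K(\lambda)=\sum_{k\ne0}\frac{U_kV_k^{\mathsf T}}{\lambda-\lambda_k}+\hat K_2^0(\lambda)+o(1),\tag{16}$$
*uniformly in $\operatorname{Re}\lambda>0$. If $\gamma>0$, this also holds on the imaginary axis.*

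*Proof.* Clearly $\hat K_f=O(m)$. Next, $m\lambda^2+\lambda+d_\omega=(\lambda+d')(m\lambda+1-md')$ with a real $d'=d_\omega+O(m)$. It follows that $\hat K_2\to\hat K_2^0$ uniformly. This settles the case $\gamma=0$.

Let $\gamma>0$ and $k>0$. On $y\le0$ put
$$G=\chi_1(y)\,\tilde\chi\,\frac{\tilde u_k\tilde v_k^{\mathsf T}}{\lambda+ik\tilde\Omega},$$
where $\chi_1$ is a fixed cutoff, equal to $1$ near $0$ and of small support. On that support, $\operatorname{Re}(\lambda+ik\tilde\Omega)\ge ck|y|$ because $\Omega'>0$. Hence
$$|\bar\partial G|\le C|y|\,\|u_k\|_{C^4}\|v_k\|_{C^4}.$$

The Lorentzian $L(\omega)=\gamma/[\pi(\omega^2+\gamma^2)]$ has one pole in the lower half-plane, at $-i\gamma$. In that half-plane
$$|y|\,|L(\omega+iy)|\le\frac{\gamma}{\pi|\omega+iy+i\gamma|},$$
and the right side has integral $O(\gamma)$ over the support of $G$. The Cauchy–Pompeiu formula gives
$$\int_{\mathbb R}LG\,d\omega=G(-i\gamma)+O\big(\gamma\|u_k\|_{C^4}\|v_k\|_{C^4}\big).$$
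Multiplied by $c_\gamma$, the left side is the Laplace transform of the $k$-th term of (13). Negative $k$ follow by conjugation, and the errors are summable by (14). The statement on the axis follows by continuity. ∎

### 3.4 The massless limit

Let $m=\gamma=0$, and denote the resulting objects by $\hat K_0$ and $E_0$.

Write $\delta Z_2=\zeta_3+i\zeta_4$. At $\varphi=0$ one finds $\delta f_2=w_0\zeta_3+(d_0-1)\zeta_4$, which does not involve $\delta Z_1$. The response of $Z_2$ is $i\,\delta f_2/(\lambda+d_0)$. So $1-\hat K_0$ is block triangular. Its block for population 2 has determinant $(\lambda+1)/(\lambda+d_0)$, and has a bounded inverse on $\operatorname{Re}\lambda\ge0$.

For the other block, set $\delta Z_2=0$. Use $X=\delta Z_1/a$ and $Y=\delta\bar Z_1/\bar a$ as independent complex coordinates. By (3),
$$\delta H_1=-i\Gamma a\kappa X,\qquad\delta\bar H_1=i\Gamma\bar a\bar\kappa Y,\qquad \delta w=-\tfrac12\Gamma\rho\big[(e^{-2i\alpha}+\kappa)X+(e^{2i\alpha}+\bar\kappa)Y\big].$$
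By (5),
$$z=\frac{|1+\bar ae^{i\psi}|^2}{D},\qquad z\,\bar ae^{i\Phi}=\frac{\bar ae^{i\psi}+2\rho+\rho ae^{-i\psi}}{D},\qquad e^{i\Phi}=a+D\sum_{n\ge1}(-\bar a)^{n-1}e^{in\psi}.$$
(The choice of origin for $\psi$ does not affect $u_kv_k^{\mathsf T}$.) Put $A=\rho e^{-2i\alpha}+(1+\rho)\kappa$ and $B=A-D\kappa$. Multiplying out gives
$$z\,\delta f_1=P(\psi):=P_0+\bar aP_+e^{i\psi}+aP_-e^{-i\psi},$$
$$P_+=-\frac{\Omega_0}{D^2}(BX+\bar AY),\qquad P_-=-\frac{\Omega_0}{D^2}(AX+\bar BY),\qquad P_0=P_++\rho P_-+\Omega_0\bar\kappa Y.\tag{17}$$
In the coordinates $(X,Y)$,
$$u_{-1}=(iD/a,\,0),\qquad u_k=\big(0,\,-ikD(-a)^{k-1}/\bar a\big)\quad(k\ge1).\tag{18}$$
The block of $\hat K_0$ for population 1 is therefore
$$(X,Y)\mapsto\Big(\frac{iDP_-}{\lambda-i\Omega_0},\ \frac{-iDP_+}{\lambda+i\Omega_0}\Big).\tag{19}$$

From (4) and $e^{-2i\alpha}\bar\kappa=-\kappa$ we get
$$A=2x-\tfrac12(1+\rho)+iJ,\qquad\bar\kappa A=(1+\rho)|\kappa|^2-\rho\kappa,\qquad DR=2D\operatorname{Re}A+|B|^2-|A|^2.\tag{20}$$
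Taking the determinant, we obtain
$$E_0(\lambda)=\frac{\lambda+1}{\lambda+d_0}\cdot\frac{q(\lambda)}{\lambda^2+\Omega_0^2}.\tag{21}$$
Under (6), $E_0$ has no zeros in $\operatorname{Re}\lambda\ge0$, and its poles at $\pm i\Omega_0$ have nonzero residues. In general, $E_0(-ik\Omega_0)\neq0$ exactly when $\Delta_k\ne0$.

The first component of $S_0$ is the root in the unit disc of the quadratic (2), with coefficients $w(Z)$ and $H_1(Z)$. Differentiating that quadratic gives (19) at $\lambda=0$. Differentiating the equilibrium equation of population 2 gives its block at $\lambda=0$. Hence
$$\det\big(1-S_0'(a,1)\big)=E_0(0)=\frac{1-R/D}{d_0},$$
which is the fact used in Section 3.1.

### 3.5 The first order in the mass

**Lemma 4.** *If $k\ge2$ and $\Delta_k\ne0$, then as $(m,\gamma)\to0$,*
$$m^{-1}V_k^{\mathsf T}\big(1-\hat K_0(-ik\Omega_0)\big)^{-1}U_k\to\sigma_k .$$

*Proof.* Since $v_k$ is smooth and vanishes at $m=0$, the limit of $V_k/m$ is $\partial_mv_k$ at $m=0$, $\omega=0$, $Z=(a,1)$. We compute this derivative.

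Let $\psi^0(\varphi)$ be the angle in (5), so that $d\psi^0=\Omega_0\,d\varphi/F$. We have $d\psi=\Omega\,d\varphi/V$ and $\oint F_\varphi F^{-1}d\varphi=0$. So (10) gives $\Omega=\Omega_0+O(m^2)$ and, up to an additive constant,
$$\psi=\psi^0+m\Omega_0\log F+O(m^2).$$
Expanding (11) gives
$$z=\frac{\Omega}{V}(1-2mV_\varphi)+O(m^2)=\frac{\Omega_0}{F}(1-mF_\varphi)+O(m^2).$$
Consequently $z\,d\psi=(\Omega_0/F)\,d\psi^0+O(m^2)$, and
$$v_k\cdot\zeta=\frac1{2\pi}\oint P(\psi^0)e^{-ik\psi^0}\big(1-ikm\Omega_0\log F\big)\,d\psi^0+O(m^2).$$

Now $F=\Omega_0D/|1+\bar ae^{i\psi^0}|^2$, so the $n$-th Fourier coefficient of $\log F$ is $(-\bar a)^n/n$ for $n\ge1$. Using (17), we find
$$\begin{aligned}\partial_mv_k\cdot\zeta&=-ik\Omega_0(-\bar a)^k\Big[\frac{P_0}k-\frac{P_+}{k-1}-\frac{\rho P_-}{k+1}\Big]\\&=-i\Omega_0(-\bar a)^k\Big[\Omega_0\bar\kappa Y-\frac{P_+}{k-1}+\frac{\rho P_-}{k+1}\Big].\end{aligned}\tag{22}$$

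Let $(X,Y)$ solve $(1-\hat K_0(-ik\Omega_0))(X,Y)=(0,1)$. By triangularity, the component for population 2 is zero. By (19), the equations are
$$\frac{P_-}{k+1}=-\frac{\Omega_0X}D,\qquad\frac{P_+}{k-1}=\frac{\Omega_0(Y-1)}D,$$
with solution
$$X=\frac{(k-1)\bar B}{\Delta_k},\qquad Y=\frac{(k-1)\big(D(k+1)-A\big)}{\Delta_k}.$$
The last bracket in (22) then equals $(\Omega_0/D)(D\bar\kappa Y+1-Y-\rho X)$. Moreover,
$$\Delta_k(D\bar\kappa Y+1-Y-\rho X)=D^2(k^2-1)\bar\kappa+D(k-1)(\bar A+\rho\bar\kappa-\bar\kappa A)+R-2iJ .$$
By (20), $\bar A+\rho\bar\kappa-\bar\kappa A=T-iJ$, so the bracket is $\Omega_0\beta_k/D$. Multiplying (22) by the factor $-ikD(-a)^{k-1}/\bar a$ from (18) gives $k\Omega_0^2\rho^{k-1}\beta_k=\sigma_k$. ∎

### 3.6 Locating the threshold

**Proposition 5.** *For small $(m,\gamma)$, the function $E$ has no zero with $\operatorname{Re}\lambda\ge0$ in case (i) of Theorem 1. It has a zero with $\operatorname{Re}\lambda>0$ in case (ii), and in Theorem 2, where its real part is $m(\operatorname{Re}\sigma_k+o(1))$.*

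*Proof.* It suffices to argue along sequences $(m,\gamma)\to0$, passing to subsequences when needed.

*Case (i).* Suppose that $E(\lambda)=0$ along the sequence, with $\operatorname{Re}\lambda\ge0$ and $\lambda\to\lambda_\infty$, possibly infinite. By conjugation we may take $\operatorname{Im}\lambda\le0$.

By (15), $|\lambda-\lambda_k|\ge c\gamma\ge c'm$. By (14), the terms of (16) with $|k|\ge2$ are therefore bounded by $Ck^{-2}$. Each of them tends to zero unless $\lambda_\infty=-ik\Omega_0$. By dominated convergence, so does the sum of all those that are not resonant in this sense. There are three possibilities.

1. *$\lambda_\infty\ne-ik\Omega_0$ for all $k\ge1$.* Then $E(\lambda)$ tends to $E_0(\lambda_\infty)\ne0$, or to $1$ if $\lambda_\infty$ is infinite. This is a contradiction.

2. *$\lambda_\infty=-i\Omega_0$.* Write $\hat K=W+U_1V_1^{\mathsf T}/(\lambda-\lambda_1)$, where $W$ tends to the regular part of $\hat K_0$ at $-i\Omega_0$. The singular term has rank one, so
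$$(\lambda-\lambda_1)E=(\lambda-\lambda_1)\det(1-W)-V_1^{\mathsf T}\operatorname{adj}(1-W)\,U_1 .$$
The right side tends to the residue of $E_0$ at $-i\Omega_0$, which is not zero. This is again a contradiction.

3. *$\lambda_\infty=-ik\Omega_0$ with $k\ge2$.* Since $m/(\lambda-\lambda_k)$ is bounded, the same rank-one identity and Lemma 4 give
$$E(\lambda)=E_0(-ik\Omega_0)\Big(1-\frac{m\sigma_k}{\lambda-\lambda_k}\Big)+o(1).$$
Hence $(\lambda-\lambda_k)/m\to\sigma_k$. By (15), $\operatorname{Re}\sigma_k\ge k(1+\rho)/(DM_-)$. But (8) says that $\operatorname{Re}\sigma_k\le k(1+\rho)/(DM_c)$, a contradiction.

*Case (ii) and Theorem 2.* We may assume that $\gamma/m\to s$, with $s\le1/M_+$ in case (ii) and $s=0$ in Theorem 2. Let $k$ attain the maximum in (8), or let it be as in Theorem 2.

Put $\lambda=i\operatorname{Im}\lambda_k+m\Lambda$ with $\operatorname{Re}\Lambda>0$. The distance from $\lambda$ to every pole in (16) is at least $m\operatorname{Re}\Lambda$, so the same domination applies. Locally uniformly in $\Lambda$,
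$$E\to E_0(-ik\Omega_0)\Big(1-\frac{\sigma_k}{\Lambda+ks(1+\rho)/D}\Big).$$
The limit vanishes at $\Lambda=\sigma_k-ks(1+\rho)/D$, which has positive real part. Hurwitz's theorem completes the proof. ∎

We need one more fact. The rows of $\hat K$ for population 2 are uniformly close to those of $\hat K_0$. So for $\operatorname{Re}\lambda>0$, the $Z_2$-component of any null vector $v$ of $1-\hat K(\lambda)$ is $o(|v|)$. It follows that $Q'(Z^*)v\ne0$, where the derivative is complexified as a map from $\mathbb R^4$ to $\mathbb R^2$. Every growing mode is thus visible in $Q$.

## 4 From the Linear Response to the Full Dynamics

We now fix $m>0$ and $\gamma$, and let constants depend on them. We use the following theorem of Paley and Wiener [20, Ch. 2, Theorem 4.1]. If a matrix kernel $K$ is integrable on $[0,\infty)$ and $\det(1-\hat K)\ne0$ on $\operatorname{Re}\lambda\ge0$, then $1-K*$ has an inverse $1+\mathcal R*$ with $\mathcal R$ integrable.

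### 4.1 Coordinates and phase mixing

Near the periodic orbit, introduce analytic coordinates $(\vartheta,y)$ by
$$(\varphi,\dot\varphi)=\big(\Phi,\Omega\Phi'\big)(\vartheta)+y\,\big(z,\Omega z'-z/m\big)(\vartheta),\qquad\vartheta=\psi_t+\xi .$$
We regard $\xi$ and $y$ as elements of $\mathcal A$.

An analytic function $h(\vartheta,\omega)$ has Fourier coefficients with $\|h_k\|\le Ce^{-b|k|}$ for some $b>0$. Also $\|e^{ik\psi_t}\|=1$ and $\|e^{ik\xi}\|\le e^{|k|\|\xi\|}$. Hence $\xi\mapsto h(\psi_t+\xi,\omega)$ is analytic on a ball of $\mathcal A$, with bounds independent of $t$. The same holds for functions that also depend analytically on $y$ and $\zeta$. In particular, a perturbation of size $\delta$ corresponds to $\|\xi(0)\|+\|y(0)\|$ of order $\delta$, and conversely.

The vectors multiplying $\dot\xi$ and $y$ are the two Floquet solutions of Section 3.2. Equation (9) therefore becomes
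$$\dot\xi=\ell+n_1,\qquad\dot y=-\frac ym-(\Phi'\nabla_Zf_1)(\psi_t)\cdot\zeta+n_2,\qquad\ell=(z\nabla_Zf_1)(\psi_t)\cdot\zeta ,$$
and the observable is
$$\mathbf e(\varphi)=\mathbf e(\Phi(\vartheta))+y\,\big(z\,\mathbf e_\varphi(\Phi)\big)(\psi_t)+n_3 .$$
The remainders are analytic and satisfy
$$\|n_i\|\le C\big(\|\xi\|+\|y\|+|\zeta|\big)\big(\|y\|+|\zeta|\big).$$
There is no term in $\xi$ alone, because $\xi$ merely shifts an element along its orbit.

The deviation of population 2 from equilibrium obeys an exponentially stable linear equation, with forcing linear in $\zeta$ and a quadratic remainder. We treat it as a further component of $y$, measured in the supremum norm.

Let $\gamma>0$, and let $\langle\cdot\rangle$ be the average with respect to $g_\gamma\,d\omega\,d\psi/2\pi$. The function $\mathcal G(\tau)=\int e^{i\tau\Omega}g_\gamma\,d\omega$ decays rapidly, since $\Omega'>0$ and $g_\gamma$ is smooth with compact support. If $u\in\mathcal A$ is represented by $\mathfrak m$, then
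$$\langle e^{ik\psi_t}u\rangle=\int\mathcal G(kt+\tau)\,d\mathfrak m(-k,\tau).$$
For $k\ne0$, this tends to zero as $t\to\infty$, and
$$\sup_t|\langle e^{ik\psi_t}u\rangle|+\int_{\mathbb R}|\langle e^{ik\psi_t}u\rangle|\,dt\le C\|u\|.\tag{23}$$

### 4.2 Stability below the threshold

Assume case (i). Let $[\,\cdot\,]$ denote the norm of $L^1\cap L^\infty$ in time on $[0,t_1]$. The constants below do not depend on $t_1$. Put $\eta=\delta+[\zeta]$. As long as $\eta$ is small, the equations above and a continuity argument give
$$\sup\|\xi\|+[y]\le C\eta,\qquad[n_i]\le C\eta^2 .$$

The terms in $y$ and $n_3$ then contribute $K_f*\zeta$ to the order parameters, and population 2 contributes $K_2*\zeta$. The errors have norm $O(\delta+\eta^2)$.

The remaining term needs more care, because $\xi$ does not decay. Write $\mathbf e(\Phi(\vartheta))=\sum_k\mathbf e_ke^{ik\vartheta}$. Its deviation from the stationary average is
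$$\sum_{k\ne0}\big\langle e^{ik\psi_t}\mathbf e_k\,(e^{ik\xi(t)}-1)\big\rangle .$$
We split
$$e^{ik\xi(t)}-1=\big(e^{ik\xi(0)}-1\big)+ik\int_0^t\ell\,ds+ik\int_0^tr_k\,ds,\qquad r_k=e^{ik\xi}\dot\xi-\ell .$$
By (23), the first part contributes a function of norm $O(\delta)$. The second part gives exactly the convolution of $\zeta$ with the sum in (13). For the third part,
$$\int_0^{t_1}\|r_k\|\,ds\le C|k|e^{C\eta|k|}\eta^2 .$$
Apply (23) for each fixed $s$, integrate in $s$, and sum over $k$ using $\|\mathbf e_k\|\le Ce^{-b|k|}$. The result has norm $O(\eta^2)$.

We have shown that
$$\zeta=K*\zeta+h,\qquad[h]\le C(\delta+\eta^2).$$
Proposition 5 and the Paley–Wiener theorem give $[\zeta]\le C(\delta+[\zeta]^2)$. Now $[\zeta]$ is continuous in $t_1$ and is $O(\delta)$ at $t_1=0$. For small $\delta$ it follows that $[\zeta]\le C'\delta$ for all $t_1$. This is the required bound on $Q$.

Both $\zeta$ and $y$ are integrable and have bounded derivatives, so they tend to zero. Since $\dot\xi$ is integrable, $\xi(t)$ converges in $\mathcal A$ to some $\xi_\infty$. For smooth $u(\omega)$ and $k\ne0$,
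$$\langle u\,e^{ik\vartheta}\rangle=\langle e^{ik\psi_t}u\,e^{ik\xi_\infty}\rangle+o(1)\to0 .$$
Thus $\vartheta$ becomes uniformly distributed and independent of $\omega$, which is the weak convergence claimed. Finally, $w(Z)-w(Z^*)$ is integrable and tends to zero. Hence $\dot\Theta\to-w(Z^*)$, and $\Theta+w(Z^*)t$ converges. This proves Theorem 1(i). ∎

### 4.3 Instability above the threshold

Assume case (ii), or the hypotheses of Theorem 2. By Proposition 5, $E$ has zeros with positive real part. Their real parts are bounded above, because $K$ is bounded. Choose a zero $\lambda_*$ whose real part $b_*$ exceeds half their supremum, and a null vector $v$ for it. By the last remark of Section 3, we may scale $v$ so that $|v|=1$ and $Q'(Z^*)\operatorname{Re}v\ne0$.

Let $\eta$ be small, and prescribe a continuous $\zeta$ on $t\le0$ with $|\zeta|\le2\eta e^{b_*t}$. Integrate the equations of Section 4.1 from $-\infty$. The contraction principle gives a unique solution with $\|\xi\|+\|y\|\le C\eta e^{b_*t}$. Its order parameters are $Z^*+K*\zeta+\mathcal N(\zeta)$. The remainders are analytic and quadratic, so $\mathcal N(0)=0$ and
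$$|\mathcal N(\zeta)-\mathcal N(\zeta')|(t)\le C\eta\,e^{2b_*t}\sup_{s\le0}e^{-b_*s}|\zeta-\zeta'|(s).$$

The kernel $e^{-2b_*t}K$ is integrable, and $E\ne0$ on $\operatorname{Re}\lambda\ge2b_*$. By the Paley–Wiener theorem, $1-K*$ has a bounded inverse on the functions that are $O(e^{2b_*t})$ on $t\le0$. It also annihilates $\operatorname{Re}(ve^{\lambda_*t})$. A second contraction therefore solves the self-consistency equation $\zeta=K*\zeta+\mathcal N(\zeta)$, with
$$\zeta(t)=\eta\operatorname{Re}(ve^{\lambda_*t})+O(\eta^2e^{2b_*t}).$$

Fix $\eta$ so small that $\eta_0:=|Q(0)-Q^*|>0$. Start this solution at time $-t_1$, and relabel the elements by $\psi-\Omega t_1$. The relabelling preserves both the averaging measure and the norm of $\mathcal A$. We obtain a perturbation of size $O(e^{-b_*t_1})$ that reaches $|Q-Q^*|=\eta_0$ after time $t_1$. Since $t_1$ is arbitrary, the chimera is unstable.

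Restoring $\epsilon$ turns the growth rate $m\operatorname{Re}\sigma_k$ into $m\epsilon^{-3}\operatorname{Re}\sigma_k$. This proves Theorem 1(ii) and Theorem 2. ∎

## 5 Discussion and Conclusions

We have shown that two populations of pendulum-like elements have attracting chimeras, and that for small mass and narrow frequency distributions these lose stability at $m/\epsilon^2\sim M_c\gamma$. This reconciles the chimeras seen for nonidentical elements in [9] with the instability found for identical elements in [12]. The chimera still exists past the threshold. The instability there is oscillatory, with frequency near a multiple $k\Omega_0$, $k\ge2$, of the drift frequency. It lies in harmonics that the Ott–Antonsen ansatz leaves out.

The closed formulas can be compared with published numerics. For $\mu=0.6$, $\nu=0.4$ and $\alpha=\pi/2-0.02$, formulas (4) and (7) give $\rho\approx0.447$ and $\operatorname{Re}\sigma_2\approx0.051$. At $m=10^{-4}$ and $\epsilon=1$, the predicted growth rate is $5.1\times10^{-6}$. Laing [12] obtained about $4.8\times10^{-6}$ by interpolating computed eigenvalues.

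The four thresholds reported in [9] are
$$(m,\epsilon)=(0.011,\,0.61),\quad(0.013,\,0.66),\quad(0.016,\,0.74),\quad(0.02,\,0.82).$$
They give $m/\epsilon^2=0.0296$, $0.0298$, $0.0292$ and $0.0297$. They thus lie on a parabola, as the rescaling of time requires, and the apparent straight line is a short arc of it.

For the phase lag $\alpha=\pi/2-0.05$ used there, (4) has the root $\rho\approx0.460$. It satisfies (6), and $M_c\approx110$. With $\gamma=0.001$ our leading-order threshold is $m/\epsilon^2\approx0.11$, which is larger than the observed $0.03$. We do not claim to reproduce that value. The simulations used $500$ elements per population, random initial phases and an untruncated Lorentzian. Their $\gamma$ was also not small compared with the locking margin $|H_2|-w_0\approx0.003$.

Our theorems concern stationary chimeras in the continuum limit, for small $m/\epsilon^2$ and $\gamma$. They do not cover finite populations, breathing chimeras or large masses. They also exclude the uncut Lorentzian, for which each population contains both locked and drifting elements. The state that replaces the chimera beyond the threshold remains to be determined.
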